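\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide,cite}
\newcommand{\meff}{\langle m\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\large\bf Model-Independent Bounds on Softly-Broken Tri-bimaximal Mixing --\\
How Light Can the Neutrinos Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Whether tri-bimaximal mixing (TBM) can be a softly-broken symmetry is usually judged from parameter scans or first-order expansions. We allow every entry of the TBM mass matrix a complex relative correction of size at most $\eps$, and derive bounds on $|U_{e3}|$ that hold to all orders in $\eps$ and for all phases. With current data, every mass spectrum requires $\eps\,(m_1^2+m_2^2+m_3^2)>0.2\,|\Delta m^2_{ee}|$, and the constant cannot be raised to $0.223$. A breaking of at most 20\% requires $\sum m_i>0.089$ eV, while an explicit mass matrix achieves it with $\sum m_i=0.095$ eV. If $\sum m_i<0.064$ eV, the baseline cosmological limit from DESI, some entry must be corrected by more than 42\%. The approximate TBM symmetry would then be accidental at the level of the neutrino mass matrix.
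\end{abstract}

\newpage

Two of the three lepton mixing angles lie close to very simple values. For a decade all oscillation data were compatible with the tri-bimaximal (TBM) matrix \cite{tri},
\begin{equation}
U_{\rm TBM}=\begin{pmatrix}
\sqrt{2/3}&\sqrt{1/3}&0\\
-\sqrt{1/6}&\sqrt{1/3}&-\sqrt{1/2}\\
-\sqrt{1/6}&\sqrt{1/3}&\sqrt{1/2}
\end{pmatrix},
\end{equation}
which can be enforced by flavor groups such as $A_4$ or $S_4$. Since the measurement of $|U_{e3}|\simeq0.15$ \cite{DB} it can only be a first approximation. One would like to know whether the mass matrix is nevertheless close to a symmetric one, or whether the resemblance is an accident.

Albright and Rodejohann \cite{AR} made this question quantitative by changing each entry of the TBM mass matrix by up to 20\%. Their scans around three reference spectra gave $|U_{e3}|^2\lesssim10^{-3}$ for a normal hierarchy, values up to order $10^{-2}$ for an inverted one, and no restriction for quasi-degenerate masses. Abbas and Smirnov \cite{AS} studied the converse problem of how deviations of the angles distort the mass matrix.

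Related work concerns the $\mu$--$\tau$ symmetry contained in TBM. Its breaking was treated to first order in Ref.~\cite{Grimus}, and the formulae were applied to the measured $\theta_{13}$ in Ref.~\cite{XZ}. Closest to our subject is the scan of Gupta, Joshipura and Patel \cite{GJP}, made at $\theta_{23}=40^\circ$ and for one choice of the unphysical phases (see also \cite{RP}). It disfavors $\mu$--$\tau$ breaking below 20\% for a normal ordering with $m_1<25$ meV, and finds about 20\% sufficient for an inverted hierarchy.

A scan does not show that no better point exists, and a first-order formula has no controlled error for corrections of this size. In this note we derive exact inequalities, and we construct mass matrices that come close to them. Our input consists of the $3\sigma$ ranges of NuFit 7.0 (variant ATM-IC23) \cite{data}, merged over the two orderings where no distinction is shown:
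\begin{equation}\label{data}
\begin{aligned}
\Delta m^2_{21}&=(7.229\text{ to }7.662)\times10^{-5}\ {\rm eV}^2,\\
\Delta m^2_{31}&=(2.469\text{ to }2.563)\times10^{-3}\ {\rm eV}^2\quad\text{(normal)},\\
-\Delta m^2_{32}&=(2.462\text{ to }2.574)\times10^{-3}\ {\rm eV}^2\quad\text{(inverted)},\\
\sin^2\theta_{12}&=0.287\text{ to }0.322,\qquad
\sin^2\theta_{13}=0.02069\text{ to }0.02405 .
\end{aligned}
\end{equation}
The bounds will not use $\theta_{23}$ or any CP phase. We write $s=\sin\theta_{13}$, $c=\cos\theta_{13}$, $s_{12}=\sin\theta_{12}$, $c_{12}=\cos\theta_{12}$, and
\begin{equation}
\begin{gathered}
\bar m^2=c_{12}^2m_1^2+s_{12}^2m_2^2,\qquad
\Delta\equiv\Delta m^2_{ee}=m_3^2-\bar m^2,\\
g=s_{12}c_{12}\,\Delta m^2_{21},\qquad S=m_1^2+m_2^2+m_3^2 .
\end{gathered}
\end{equation}
Then Eq.~(\ref{data}) implies
\begin{equation}\label{box}
\Delta m^2_{21}\le0.032\,|\Delta|,\qquad g\le0.015\,|\Delta|,\qquad
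0.1423\le sc\le0.1534 .
\end{equation}

We adopt the Ansatz of Ref.~\cite{AR}. With diagonal charged leptons, the Majorana mass matrix is
\begin{equation}\label{ansatz}
M=\begin{pmatrix}
A(1+\eps_1)&B(1+\eps_2)&B(1+\eps_3)\\
\cdot&\frac12(A+B+D)(1+\eps_4)&\frac12(A+B-D)(1+\eps_5)\\
\cdot&\cdot&\frac12(A+B+D)(1+\eps_6)
\end{pmatrix},
\end{equation}
where $|\eps_i|\le\eps<1$. Setting $\eps_i=0$ gives the general matrix $M_{\rm TBM}$ diagonalized by $U_{\rm TBM}$. The complex numbers $A,B,D$ are arbitrary. The masses $m_i$ always denote the physical ones, $M=U^*\,{\rm diag}(m_i)\,U^\dagger$, and $U$ includes arbitrary unphysical phases. For matrices (\ref{ansatz}) that reproduce the data (\ref{data}) we shall prove the following.
\begin{itemize}
\item[(i)] For normal ordering, $\eps\le0.2$ is impossible if $m_1\le17.5$ meV and possible at $m_1\simeq19.5$ meV. If $m_1\le4.9$ meV, then $\eps>0.42$.
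\item[(ii)] For inverted ordering with $m_3=0$, the smallest possible $\eps$ lies between $0.165$ and $0.199$.
\item[(iii)] For any mass scale and either ordering, $\eps\,S>0.2\,|\Delta|$. This becomes false if $0.2$ is replaced by $0.223$.
\end{itemize}
All numbers below are evaluations of the closed formulae that we display.

\medskip

We begin with relations valid for any spectrum. The first step is to measure the breaking against the physical matrix. One has
\[
|\eps_i+\eps^2|^2-\eps^2|1+\eps_i|^2=(1-\eps^2)(|\eps_i|^2-\eps^2)\le0 .
\]
Hence, with $M^0=(1-\eps^2)M_{\rm TBM}$, which is again of TBM form,
\begin{equation}\label{E}
M=M^0+E,\qquad |E_{\alpha\beta}|\le\eps\,|M_{\alpha\beta}|,\qquad
{\rm Tr}\,E^\dagger E\le\eps^2S .
\end{equation}
We use the real basis $e=(1,0,0)^T$, $v_\pm=(0,1,\pm1)^T/\sqrt2$, in which $M^0_{e-}=M^0_{+-}=0$. Eq.~(\ref{E}) gives
\begin{equation}\label{odd}
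|M_{e-}|\le\eps\,b,\qquad |M_{+-}|\le\tfrac12\eps\,T,
\end{equation}
where
\[
b^2=|M_{e\mu}|^2+|M_{e\tau}|^2=m_\beta^2-\meff^2,\qquad T=|M_{\mu\mu}|+|M_{\tau\tau}| .
\]
Here $\meff=|M_{ee}|$ is the effective mass of neutrinoless double beta decay, and $m_\beta^2=\sum_i|U_{ei}|^2m_i^2=\bar m^2+s^2\Delta$.

Let $k_1\le k_2$ be the singular values of the $\mu$--$\tau$ block of $M$. No entry of a matrix exceeds its largest singular value, and the moduli of the diagonal entries sum to at most the sum of the singular values. Thus
\begin{equation}\label{k}
\begin{gathered}
|M_{--}|\le k_2,\qquad T\le k_1+k_2,\qquad |M_{++}|+|M_{--}|\le k_1+k_2,\\
S=\meff^2+2b^2+k_1^2+k_2^2 .
\end{gathered}
\end{equation}
The determinant of the block is the $ee$ cofactor of $M$, so that
\[
k_1k_2=|U_{e1}^2m_2m_3+U_{e2}^2m_1m_3+U_{e3}^2m_1m_2|\le m_2(c^2m_3+s^2m_1).
\]
Therefore
\begin{equation}\label{W}
\meff^2+2b^2+(k_1+k_2)^2\le W\equiv S+2m_2(c^2m_3+s^2m_1)\le2S .
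\end{equation}

The idea is now to compute off-diagonal elements of $H=M^\dagger M$ in two ways, from the entries of $M$ and from the oscillation parameters. Up to a phase, the third column of $U$ is $u=se+ch$, with $h$ a unit vector in the $\mu$--$\tau$ plane. Let $a$ be a unit vector in that plane orthogonal to $h$, and let $p=ce-sh$. For a suitable phase of $a$,
\begin{equation}\label{H}
H=\bar m^2\,{\bf 1}+\Delta\,uu^\dagger+\Delta m^2_{21}\cos2\theta_{12}\;aa^\dagger+g\,(pa^\dagger+ap^\dagger).
\end{equation}
Define $\eta\in[0,\pi/2]$ by $|h_-|=|a_+|=\cos\eta$ and $|h_+|=|a_-|=\sin\eta$. Using $a_+a_-^*=-h_+h_-^*$ we read off
\begin{align}
|H_{e-}|&\ge sc\,|\Delta|\cos\eta-g\sin\eta,\label{He}\\
2|H_{+-}|&\ge|c^2\Delta-\Delta m^2_{21}\cos2\theta_{12}|\,\sin2\eta-2sg .\label{Hp}
\end{align}
On the other hand, $H_{e-}=M_{ee}^*M_{e-}+M_{e+}^*M_{+-}+M_{e-}^*M_{--}$, so
\begin{equation}\label{tri}
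|H_{e-}|\le|M_{e-}|\,\big(\meff+|M_{--}|\big)+|M_{e+}|\,|M_{+-}| .
\end{equation}
With Eqs.~(\ref{odd}) and (\ref{He}) we arrive at our basic inequality,
\begin{equation}\label{main}
sc\,|\Delta|\cos\eta-g\sin\eta\ \le\
\eps\,\sqrt{m_\beta^2-\meff^2}\;\Big(\meff+|M_{--}|+\tfrac12T\Big).
\end{equation}
The square root accounts for the observation of Ref.~\cite{AR} that $|U_{e3}|$ is tiny when $\meff$ is maximal in an inverted hierarchy. From $M_{--}=\sum_im_iU_{-i}^{*2}$ we also have
\begin{equation}\label{Mmm}
|M_{--}|\le m_2+(m_3-m_2)\,c^2\cos^2\eta .
\end{equation}

It remains to control $\eta$. Since $H_{+-}=M_{e+}^*M_{e-}+M_{++}^*M_{+-}+M_{+-}^*M_{--}$, Eqs.~(\ref{odd})--(\ref{W}) give
\[
2|H_{+-}|\le\eps\,[2b^2+(k_1+k_2)^2]\le\eps W .
\]
In Eq.~(\ref{Hp}) the coefficient of $\sin2\eta$ is at least $0.962|\Delta|$, and $2sg\le0.0047|\Delta|$. Hence
\begin{equation}\label{y}
\sin2\eta\le1.04\,\frac{\eps W}{|\Delta|}+0.005 .
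\end{equation}
Let $y<1$ be any upper bound on the right-hand side, and set $\bar\eta=\frac12\arcsin y$. Then either $\eta\le\bar\eta$ or $\eta\ge\pi/2-\bar\eta$.

In the second case $\nu_3$ is nearly even under $\mu$--$\tau$ exchange. This cannot be dismissed by $\mu$--$\tau$ symmetry alone, which admits such solutions with arbitrary $\theta_{13}$ \cite{LMW}. The full TBM structure, however, allows it only if both
\begin{align}
\eps S/|\Delta|&\ge0.46\cos^2\bar\eta-0.079,\label{condA}\\
\sqrt2\,(1+\eps)\,m_\beta+\eps\sqrt S&\ge m_3\,c\cos\bar\eta .\label{condB}
\end{align}

To prove (\ref{condA}), go to the basis formed by the columns of $U_{\rm TBM}$, the first two of which are $(\sqrt2e-v_+)/\sqrt3$ and $(e+\sqrt2v_+)/\sqrt3$. There $M^0$ is diagonal, so $|M_{12}|^2+|M_{13}|^2+|M_{23}|^2\le\eps^2S/2$. Using $|M_{11}|+|M_{22}|\le\sqrt{2S}$ we get
\[
|H_{12}|\le\sqrt{2S}\,|M_{12}|+\tfrac12\big(\tfrac12\eps^2S-|M_{12}|^2\big)\le\eps S,
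\]
because the middle expression increases with $|M_{12}|$ up to its largest value $\eps\sqrt{S/2}$. The eigenvalues of $H-\Delta\,uu^\dagger$ lie in $[m_1^2,m_2^2]$, so its off-diagonal elements are at most $\frac12\Delta m^2_{21}$ in modulus. Taking the real part of $u_1u_2^*=(\sqrt2s-u_+)(s+\sqrt2u_+^*)/3$ therefore gives
\[
|H_{12}|\ge\frac{\sqrt2}{3}\,|\Delta|\Big(c^2\sin^2\eta-s^2-\frac{sc}{\sqrt2}\Big)-\frac12\Delta m^2_{21}.
\]
With $\sin\eta\ge\cos\bar\eta$ and the data, this is (\ref{condA}).

To prove (\ref{condB}), note that $|A+B|^2+2|B|^2\le2(|A|^2+2|B|^2)$. This means $\|M^0v_+\|\le\sqrt2\,\|M^0e\|\le\sqrt2(1+\eps)m_\beta$. The claim then follows from
\[
m_3\,c\sin\eta\le\|Mv_+\|\le\|M^0v_+\|+\eps\sqrt S .
\]
Whenever (\ref{condA}) or (\ref{condB}) fails, we may thus use Eq.~(\ref{main}) with $\eta\le\bar\eta$.

\medskip

To see how much these estimates lose we need exact solutions. It is known that purely imaginary $\mu$--$\tau$ breaking of a real matrix leads to $\mu$--$\tau$ reflection symmetry \cite{HS,XZ}. We take matrices of this type, and use the unphysical phases to spread the breaking evenly over four entries and to satisfy the remaining TBM relation. For given masses, $\theta_{12}$ and $\theta_{13}$, put
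\begin{equation}\label{nx}
n=c_{12}^2m_1-s_{12}^2m_2,\qquad n'=c_{12}^2m_2-s_{12}^2m_1,\qquad x=s_{12}c_{12}(m_1+m_2),
\end{equation}
as well as $z=s(m_3-n)$, $d=m_3-sz$ and $A_0=n+sz$. In a real orthonormal basis $(e,a,h)$, with $u$ and $p$ as before, consider
\begin{equation}\label{real}
m_3\,uu^T+n\,pp^T+x\,(pa^T+ap^T)-n'aa^T=
\begin{pmatrix}A_0&cx&cz\\ \cdot&-n'&-sx\\ \cdot&\cdot&d\end{pmatrix}.
\end{equation}
Its eigenvalues are $m_1$, $-m_2$, $m_3$, with eigenvectors $c_{12}p+s_{12}a$, $s_{12}p-c_{12}a$ and $u$. It therefore has the prescribed masses and $|U_{ei}|$. Define
\begin{equation}\label{omega}
b\,e^{i\phi_1}=c\,(x+iz),\qquad T\,e^{i\phi_2}=n'+d+2isx,\qquad
\omega=\tfrac13(2\phi_1-\phi_2),
\end{equation}
with $b,T>0$. As flavor vectors choose $e^{i\chi}e$ and $e^{\mp i\psi}(a\pm ih)/\sqrt2$, where $\psi=(\phi_1+\phi_2)/3$. This unitary change of basis turns (\ref{real}) into
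\begin{equation}\label{sol}
M=\begin{pmatrix}
A_0\,e^{2i\chi}&\frac{b}{\sqrt2}\,e^{i(\chi+\omega)}&\frac{b}{\sqrt2}\,e^{i(\chi-\omega)}\\[2pt]
\cdot&-\frac T2\,e^{-i\omega}&\frac12(d-n')\\[2pt]
\cdot&\cdot&-\frac T2\,e^{i\omega}
\end{pmatrix}.
\end{equation}

Now set $B_0=b/(\sqrt2\cos\omega)$, $A=A_0e^{2i\chi}$ and $B=B_0e^{i\chi}$, and fix $D$ by $A+B+D=-T/\cos\omega$. Take $\chi=\pi$ if $B_0\ge2A_0$, and $\cos\chi=-B_0/(2A_0)$ otherwise. In both cases $A+B=-q$ with $q=\max(A_0,B_0-A_0)$. The matrix (\ref{sol}) is then exactly of the form (\ref{ansatz}), with
\begin{equation}\label{eps}
\eps_1=0,\qquad \eps_2=\eps_3^*=\eps_4^*=\eps_6=i\,e^{i\omega}\sin\omega,\qquad
\eps_5=\frac{d-n'}{T/\cos\omega-2q}-1 .
\end{equation}
In all our examples $|\eps_5|<|\sin\omega|$, so that the breaking is
\begin{equation}\label{star}
\eps_*=\left|\,\sin\left(\frac23\arctan\frac zx-\frac13\arctan\frac{2sx}{n'+d}\right)\right| .
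\end{equation}
Because $|U_{\mu i}|=|U_{\tau i}|$, these matrices have $\theta_{23}=45^\circ$ and, after complex conjugation if necessary, $\delta=270^\circ$. Both values lie inside the $3\sigma$ ranges of Ref.~\cite{data}. Our examples use $s_{12}^2=0.304$, $\Delta m^2_{21}=0.03|\Delta|$ and $\sqrt{|\Delta|}=49.9$ meV. From now on, masses without a unit are given in units of $\sqrt{|\Delta|}$.

\medskip

We apply these results first to the normal ordering, which the data prefer \cite{data}. Here $T$ can be bounded by a theorem of Thompson and Sing \cite{TS}. It states that a complex $3\times3$ matrix with singular values $\sigma_1\ge\sigma_2\ge\sigma_3$ and diagonal entries $|d_1|\ge|d_2|\ge|d_3|$ obeys $|d_1|+|d_2|-|d_3|\le\sigma_1+\sigma_2-\sigma_3$. Moving the minus sign to another diagonal entry only lowers the left-hand side, so
\[
T\le2Y\equiv m_3+m_2-m_1+\meff .
\]
Assume $\eta\le\bar\eta$, $\eps\le\frac12$ and $c^2\cos^2\bar\eta\ge\frac12$, as will be the case below. Let $X$ be $\meff$ plus the right-hand side of (\ref{Mmm}); then $X\ge Y$. Writing $|M_{e-}|=tb$ with $t\le\eps$, Eq.~(\ref{tri}) gives
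\[
|H_{e-}|\le b\,\big(tX+\eps\sqrt{1-t^2}\;Y\big).
\]
This increases with $t$ on $[0,\eps]$, so $|H_{e-}|\le\eps\,b\,(P+\frac32\meff)$, where
\[
P=m_2+(m_3-m_2)\,c^2\cos^2\eta+\tfrac12\sqrt{1-\eps^2}\,\big[m_3+(m_2-m_1)\big].
\]
The Cauchy--Schwarz inequality removes the unknown $\meff$:
\[
b^2\big(P+\tfrac32\meff\big)^2\le
\big(m_\beta^2-\meff^2\big)\Big(1+\frac{\meff^2}{m_\beta^2}\Big)\big(P^2+\tfrac94m_\beta^2\big)
\le m_\beta^2\big(P^2+\tfrac94m_\beta^2\big).
\]
Inserting this in Eq.~(\ref{He}) and dividing by $\cos\eta$, we obtain a bound free of all phases,
\begin{equation}\label{NO}
sc\le g\tan\bar\eta+\eps\,m_\beta\,G,\qquad
G=\max_{\eta\in\{0,\bar\eta\}}\frac{\sqrt{P^2+\frac94m_\beta^2}}{\cos\eta}.
\end{equation}
The two endpoints suffice because the square of the maximized function is convex in $\cos^2\eta$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c||c|c|}\hline
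$m_1/\sqrt\Delta$&excluded $\eps$&$y$&$m_\beta$&$G$&r.h.s.&$\eps_*$&$\eps_5$\\ \hline\hline
$0$ to $0.1$&0.42&0.655&0.2028&1.571&0.1395&0.502&$-0.13$\\
$0.1$ to $0.2$&0.32&0.575&0.2667&1.609&0.1421&0.358&$-0.11$\\
$0.2$ to $0.3$&0.235&0.505&0.3480&1.679&0.1414&0.259&$-0.10$\\
$0.3$ to $0.355$&0.20&0.477&0.3964&1.725&0.1406&0.220&$-0.08$\\
$0.355$ to $0.64$&0.10&0.406&0.6639&2.081&0.1414&0.110&$-0.03$\\ \hline
\end{tabular}
\caption{\label{tab}Normal ordering. A breaking up to the value in the second column is impossible throughout the mass interval, since the right-hand side of Eq.~(\ref{NO}) stays below $0.1423$. The last two columns describe the solution (\ref{sol}) at the upper end of the interval, for $s^2=0.0207$. Columns three to seven are rounded upwards.}
\end{table}

One evaluation of Eq.~(\ref{NO}) covers a whole interval $l\le m_1\le r$ and the full ranges (\ref{data}). On such an interval
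\begin{gather*}
m_2^2\le r^2+0.032,\qquad 1\le m_3^2\le r^2+1.0104,\qquad m_\beta^2\le r^2+0.0104+s^2,\\
m_2-m_1\le\sqrt{l^2+0.032}-l,\qquad W\le m_1^2+(m_2+m_3)^2,\qquad c^2\le0.98 .
\end{gather*}
We insert these upper values in $y$ and $G$, taking $s^2=0.0241$ for the $m_\beta$ inside $G$. After Eq.~(\ref{NO}) is divided by $sc$, the remaining factors $1/(sc)$ and $\sqrt{r^2+0.0104+s^2}/(sc)$ both decrease with $s$ in the allowed range. It is therefore enough to test the smallest $s$, for which $sc>0.1423$ and the prefactor is $m_\beta\le\sqrt{r^2+0.0311}$. Table~\ref{tab} shows that the inequality is violated in every row.

We must still exclude $\eta\ge\pi/2-\bar\eta$. In the first four rows the left-hand side of (\ref{condB}) is at most $0.859$, $0.855$, $0.886$ and $0.919$, while the right-hand side exceeds $0.925$. In the last row $\eps S\le0.228$, whereas (\ref{condA}) demands more than $0.36$. This completes the proof of the exclusions in Table~\ref{tab}.

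Since $\sqrt\Delta\ge49.4$ meV, the table gives
\begin{equation}\label{limits}
\begin{aligned}
\eps\le0.42&\quad\Rightarrow\quad m_1>4.9\ {\rm meV},&&\textstyle\sum m_i>0.0646\ {\rm eV},\\
\eps\le0.20&\quad\Rightarrow\quad m_1>17.5\ {\rm meV},&&\textstyle\sum m_i>0.089\ {\rm eV},\\
\eps\le0.10&\quad\Rightarrow\quad m_1>31.6\ {\rm meV},&&\textstyle\sum m_i>0.123\ {\rm eV}.
\end{aligned}
\end{equation}
Conversely, for $m_1=0.39$ and $s^2=0.0207$ one finds $\phi_1=19.72^\circ$ and $\phi_2=5.00^\circ$, so that $\eps_*=0.199$ and $\eps_5=-0.07$. This solution has $m_1\simeq19.5$ meV and $\sum m_i=0.0945$ eV, which establishes (i).

For the best-fit value $s^2=0.0224$ one may take $m_1=0.41$, or $20.5$ meV, with $\eps_*=0.195$ and $\eps_5=-0.06$. The two breaking parameters of Ref.~\cite{GJP} both have modulus $\tan\omega=0.199$ for this matrix. The value of 25 meV found there is thus not a lower limit once $\theta_{23}$ and the unphysical phases are free.

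Eq.~(\ref{NO}) also gives a rigorous version of the normal-hierarchy ceiling of Ref.~\cite{AR}. Take $m_1\le0.1$ and $\eps=0.2$, and drop the experimental lower limit on $s$, which was not used in deriving (\ref{y})--(\ref{condB}). With $c^2\le1$ we get $y=0.315$ and $G\le1.625$, and (\ref{condB}) fails as before. Hence $sc\le0.0025+0.325\sqrt{0.0204+s^2}$, which gives
\begin{equation}
|U_{e3}|^2<2.8\times10^{-3}.
\end{equation}
The solutions (\ref{sol}) reach $1.9\times10^{-3}$ at $m_1=0.1$. At $m_1=3.7$ meV, the reference value of Ref.~\cite{AR} taken here as the physical mass, they reach $1.4\times10^{-3}$. Both have $\eps_*=0.199$ and $|\eps_5|<0.06$. The scan value $10^{-3}$ has the right order of magnitude, but it can be exceeded.

\medskip

We turn to the inverted hierarchy. From $b^2+\meff^2=m_\beta^2$ and Eq.~(\ref{W}) we have $2b\meff\le m_\beta^2$ and $2bT\le b^2+T^2\le W-m_\beta^2$. Eq.~(\ref{main}) then implies
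\begin{equation}\label{IO}
sc\cos\eta-g\sin\eta\le\eps\,\Big[\tfrac14\,(W+m_\beta^2)+m_\beta\,|M_{--}|\Big].
\end{equation}
For $m_3=0$ one has $\bar m=1$, $m_\beta^2\le0.98$, $m_2\le1.012$, $S\le2.014$ and $W\le2.063$. Suppose $\eps=0.165$. We may take $y=0.360$, so $\cos^2\bar\eta\ge0.966$. Condition (\ref{condA}) fails, since $0.333<0.365$. Therefore $\eta\le\bar\eta$, and Eq.~(\ref{Mmm}) gives $|M_{--}|\le0.058$. The left-hand side of (\ref{IO}) now exceeds $0.137$, while the right-hand side is below $0.136$. Hence $\eps>0.165$.

To approach this bound we use a nontrivial Majorana phase. In place of Eq.~(\ref{nx}) take $n=x=1/\sqrt2$ and $n'^2=\frac12+\Delta m^2_{21}\cos2\theta_{12}$. In the matrix (\ref{real}) replace $n'$ by $n'e^{i\varphi}$, with $\varphi$ fixed by $x\,|n-n'e^{i\varphi}|=g$. Then $H$ has the form (\ref{H}) up to the phase of $a$, so the masses, $\theta_{12}$ and $\theta_{13}$ are again the prescribed ones. Numerically $|e^{i\varphi}-1|=0.0249$.

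Define $b$, $T$, $\omega$, $\psi$, $A$ and $B$ as before, with the real $n'$, but choose $A+B+D=-e^{i\varphi}T/\cos\omega$. For $s^2=0.0224$ one has $\phi_1=-8.51^\circ$, $\phi_2=16.14^\circ$, $T=0.761$ and $q=0.691$. The corrections are $\eps_1=0$, $|\eps_{2,3}|=|\sin\omega|=0.1918$, and
\begin{align*}
|\eps_{4,6}|&\le|\sin\omega|+|e^{i\varphi}-1|\,\frac{|d+2isx|}{T}<0.199,\\
|\eps_5|&=\left|\frac{d-n'e^{i\varphi}}{e^{i\varphi}\,T/\cos\omega-2q}-1\right|<0.17 .
\end{align*}
This proves (ii). The example has $\theta_{23}=45^\circ$; we have not fitted $\delta$. It shows that the estimate of Ref.~\cite{GJP} for $\mu$--$\tau$ symmetry carries over to the full TBM structure.

\medskip

Finally we prove (iii), which holds for all masses and is most useful for quasi-degenerate neutrinos. By Eq.~(\ref{k}) and the Cauchy--Schwarz inequality,
\[
\meff+|M_{--}|+\tfrac12T\le\meff+\tfrac32k_2+\tfrac12k_1\le\sqrt{\tfrac72\,(S-2b^2)} .
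\]
Since $b\sqrt{S-2b^2}\le S/\sqrt8$, Eq.~(\ref{main}) becomes
\begin{equation}\label{QD}
sc\cos\eta-g\sin\eta\le\frac{\sqrt7}{4}\,\eps\,S .
\end{equation}
Suppose that $\eps S\le0.2$. As $W\le2S$, we may take $y=0.421$, so $\cos\bar\eta>0.976$ and $\sin\bar\eta<0.216$. Condition (\ref{condA}) would require $\eps S>0.35$, so $\eta\le\bar\eta$. The left-hand side of (\ref{QD}) is then larger than $0.135$ and the right-hand side is smaller than $0.133$, a contradiction. Restoring units,
\begin{equation}\label{univ}
\eps\,(m_1^2+m_2^2+m_3^2)>0.2\,|\Delta m^2_{ee}|>4.8\times10^{-4}\ {\rm eV}^2 .
\end{equation}
For the converse take the normally ordered solution (\ref{sol}) with $m_1=2$, about $0.1$ eV, and $s^2=0.0207$. In radians, $\phi_1=0.113185$ and $\phi_2=0.175163$. This gives $\eps_*=0.01707$, $\eps_5=-0.001$ and $S=13.04$, so $\eps_*S<0.223$. The constant in Eq.~(\ref{univ}) can therefore be improved by less than 12\%.

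\medskip

To summarize, we have bounded the breaking of the TBM mass matrix without expanding in any small parameter and without fixing any phase. Eq.~(\ref{univ}) applies to every spectrum, including the quasi-degenerate ones left unconstrained in Ref.~\cite{AR}. We have not found the exact minimal breaking. At the tabulated masses our solutions exceed the lower bounds by 20\% in the first row of Table~\ref{tab} and by at most 12\% in the others. Since an inverted ordering always has $\sum m_i>0.098$ eV, the smallest mass sum compatible with 20\% breaking lies between $0.089$ and $0.095$ eV when both orderings are allowed.

The question of Ref.~\cite{AR} can now be tested through the absolute mass scale. DESI and CMB data give $\sum m_i<0.0642$ eV at 95\% in $\Lambda$CDM \cite{DESI}. If this limit holds, the ordering is normal and Eq.~(\ref{limits}) requires $\eps>0.42$, so TBM is accidental by the criterion of Ref.~\cite{AR}. The limit depends on priors and on the cosmological model, however. Imposing the oscillation constraints gives a lightest mass below 23 meV, which leaves a narrow window above our threshold, and evolving dark energy relaxes the limit on the sum to about $0.16$ eV \cite{DESI}. Our conclusions refer to the light neutrino mass matrix in the charged lepton basis. They do not exclude a symmetry at a higher scale whose small breaking is amplified by the seesaw mechanism \cite{GJP} or by charged lepton mixing. Within the Ansatz (\ref{ansatz}), a robust limit $\sum m_i<0.089$ eV would rule out TBM broken by 20\% or less.

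\begin{thebibliography}{99}

\bibitem{tri} P.~F.~Harrison, D.~H.~Perkins and W.~G.~Scott, Phys.\ Lett.\ B {\bf 530}, 167 (2002).

\bibitem{DB} F.~P.~An {\it et al.} [Daya Bay Collaboration], Phys.\ Rev.\ Lett.\ {\bf 108}, 171803 (2012).

\bibitem{AR} C.~H.~Albright and W.~Rodejohann, arXiv:0804.4581 [hep-ph].

\bibitem{AS} M.~Abbas and A.~Yu.~Smirnov, arXiv:1004.0099 [hep-ph].

\bibitem{Grimus} W.~Grimus, A.~S.~Joshipura, S.~Kaneko, L.~Lavoura, H.~Sawanaka and M.~Tanimoto, Nucl.\ Phys.\ B {\bf 713}, 151 (2005).

\bibitem{XZ} Z.-z.~Xing and Z.-h.~Zhao, arXiv:1512.04207 [hep-ph]; Z.-h.~Zhao, arXiv:1605.04498 [hep-ph].

\bibitem{GJP} S.~Gupta, A.~S.~Joshipura and K.~M.~Patel, JHEP {\bf 09}, 035 (2013), arXiv:1301.7130 [hep-ph].

\bibitem{RP} D.~C.~Rivera-Agudelo and A.~P\'erez-Lorenzana, arXiv:1603.02336 [hep-ph].

\bibitem{data} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390, Table 2.

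\bibitem{LMW} J.~Liao, D.~Marfatia and K.~Whisnant, arXiv:1205.6860 [hep-ph].

\bibitem{HS} P.~F.~Harrison and W.~G.~Scott, Phys.\ Lett.\ B {\bf 547}, 219 (2002).

\bibitem{TS} R.~C.~Thompson, SIAM J.\ Appl.\ Math.\ {\bf 32}, 39 (1977); F.~Y.~Sing, Canad.\ Math.\ Bull.\ {\bf 19}, 89 (1976).

\bibitem{DESI} DESI Collaboration, arXiv:2503.14744 and arXiv:2503.14738 [astro-ph.CO].

\end{thebibliography}

\end{document}
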